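# Sharp stability threshold for two-dimensional azimuthons in Bose-Einstein condensates with weak attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact nonrotating and rotating (azimuthon) multisolitons of the two-dimensional (2D) Gross-Pitaevskii equation with attraction and a harmonic trap. For small norm $N$, we determine their linear stability for every charge $m$ and modulation parameter $p$. Rotating dipoles are stable above, and unstable below, a threshold $p_c\simeq0.0709\sqrt N$ whose coefficient is found in closed form. Every rotating dipole is thus stable when the number of atoms is small enough, and the previously reported restriction $p\gtrsim0.7$ does not hold. All states with $m\ge2$ are unstable. We also prove that rotating states of dipole parity exist up to twice the Townes norm and are nonlinearly stable against perturbations of the same parity.

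---

A trapped Bose-Einstein condensate (BEC) supports vortices, multipoles, and rotating states that connect the two. These are excited states, so conservation of energy does not protect them, and a stability analysis is needed to decide which of them can be observed.

For radially symmetric vortices in an attractive 2D BEC, computations show that the unit vortex is stable below a critical number of atoms and that higher charges split [1,2]. Near the linear limit, stationary rings, multipoles and necklaces were studied by Lyapunov-Schmidt reduction in Ref. [3], whose general method we follow. Rotating states that bifurcate from vortices in a repulsive BEC were constructed in Ref. [4]. The leading-order resonant equation was solved on the first excited oscillator level in Ref. [5], and its vortices of charge $m\ge2$ are linearly unstable [6].

Azimuthons, or vortices with azimuthal modulation, were introduced in Ref. [7]. Lashkin [8] studied them in the attractive 2D BEC, using an approximate separable profile and a linearized equation without the rotation term. He reported a stability window for rotating dipoles with $p\gtrsim0.7$, instability at every chemical potential for smaller $p$, and instability for $m=2$. Zhang *et al.* [9] obtained the leading-order rotation frequency of azimuthons in weakly nonlinear step-index waveguides and simulated their propagation. Recently, Suchorowski *et al.* [10] computed the stability of a different two-peak branch, with unit angular momentum per atom, in a model with beyond-mean-field corrections.

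Here we solve the weakly nonlinear stability problem for exact azimuthons. We show that stable rotating dipoles fill the whole family except for an interval of $p$ of length $O(\sqrt N)$, and we find that interval. We then prove instability for all $m\ge2$, and close with a result that does not require small $N$. All arguments are analytical.

We use the dimensionless Gross-Pitaevskii equation of Ref. [8], with $\Omega_0=2$ and $\sigma=1$:

$$
i\partial_t\psi=\hat H\psi-|\psi|^2\psi,\qquad \hat H=-\Delta_\perp+r^2. \tag{1}
$$

With $\hat L=-i\partial_\theta$, it conserves

$$
N=\int|\psi|^2dxdy,\qquad M_z=\int\psi^*\hat L\psi\,dxdy,\qquad E=\int\left(|\nabla\psi|^2+r^2|\psi|^2-\tfrac12|\psi|^4\right)dxdy .
$$

We write $s=r^2$ and $\langle f,h\rangle=\pi^{-1}\int f^*h\,dxdy$. The eigenspace of $\hat H$ with eigenvalue $2n+2$ is called level $n$. Its angular momenta satisfy $|l|\le n$, so $\hat L$ is bounded relative to $\hat H$.

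For $m\ge1$, let $e_\pm=s^{m/2}e^{-s/2\pm im\theta}/\sqrt{m!}$ and

$$
u=ae_++be_-,\qquad a=\frac{1+p}{\sqrt{2(1+p^2)}},\qquad b=\frac{1-p}{\sqrt{2(1+p^2)}},\qquad J=a^2-b^2=\frac{2p}{1+p^2}. \tag{2}
$$

Then $u\propto\cos m\theta+ip\sin m\theta$, so $p=0$ gives a multipole and $p=1$ a vortex. Set

$$
I_m=\langle e_+,|e_+|^2e_+\rangle=\frac{(2m)!}{2^{2m+1}(m!)^2},\qquad g=\frac2{I_m},\qquad \varepsilon=\frac{N}{\pi g}.
$$

A rotating solution $\psi=\sqrt{N/\pi}\,\varphi(r,\theta-\Omega t)e^{-i\mu t}$ must satisfy

$$
(\hat H-\mu-\Omega\hat L)\varphi=\varepsilon g|\varphi|^2\varphi,\qquad\|\varphi\|=1. \tag{3}
$$

We solve Eq. (3) among functions in the domain of $\hat H$ that contain only harmonics $l\equiv m\pmod{2m}$, with real radial coefficients. The cubic term maps this space analytically into itself. The only states of level $m$ in it are combinations of $e_\pm$. Put

$$
\varphi=\alpha u+\chi,\qquad \chi\perp e_\pm,\qquad\alpha=(1-\|\chi\|^2)^{1/2},\qquad\mu=2m+2-\varepsilon\lambda,\qquad\Omega=\varepsilon\omega .
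$$

For bounded $\lambda,\omega$ and small $\varepsilon$, the operator in Eq. (3) is invertible on the complement of $e_\pm$. The implicit function theorem gives a unique small $\chi=O(\varepsilon)$, analytic in $(\varepsilon,p,\lambda,\omega)$. Two equations remain:

$$
\alpha a(\lambda-m\omega)=g\langle e_+,|\varphi|^2\varphi\rangle,\qquad\alpha b(\lambda+m\omega)=g\langle e_-,|\varphi|^2\varphi\rangle .
$$

At $b=0$, uniqueness forces $\chi$ to contain only the harmonic $l=m$. The right side of the second equation is therefore analytically divisible by $b$. Likewise, that of the first is divisible by $a$. After division we have

$$
\lambda-m\omega=2(1+b^2)+O(\varepsilon),\qquad \lambda+m\omega=2(1+a^2)+O(\varepsilon).
$$

A second use of the implicit function theorem gives exact azimuthons, analytic in $(\varepsilon,p)$, with

$$
\varphi=u+O(\varepsilon),\qquad\mu=2m+2-3\varepsilon+O(\varepsilon^2),\qquad\Omega=\varepsilon J/m+O(\varepsilon^2), \tag{4}
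$$

uniformly for $|p|\le1$. Iterating Eq. (3) shows that $\varphi$ is smooth and rapidly decaying.

By uniqueness, $p\to-p$ corresponds to $\theta\to-\theta$, $\Omega\to-\Omega$, or equivalently to $\varphi\to\varphi^*$. In particular, at $p=0$ the profile is real and $\Omega=0$. The modulation parameter $\max|\mathrm{Im}\,\varphi|/\max|\mathrm{Re}\,\varphi|$ of Ref. [8] equals $|p|[1+O(\varepsilon)]$.

We now replace $\varphi$ by $\varphi+w$ in the rotating frame and linearize. The vector $\mathbf w=(w,w^*)$ obeys

$$
i\partial_t\mathbf w=B\mathbf w,\qquad B=\sigma_3K,\qquad
K=\begin{pmatrix}\hat H-\mu-\Omega\hat L-2\varepsilon g|\varphi|^2&-\varepsilon g\varphi^2\\-\varepsilon g\varphi^{*2}&\hat H-\mu+\Omega\hat L-2\varepsilon g|\varphi|^2\end{pmatrix}, \tag{5}
$$

where $\sigma_3=\mathrm{diag}(1,-1)$. The growth rate $\gamma$ is the largest imaginary part of an eigenvalue of $B$.

Variations of the phase, the orientation, $N$ and $p$ generate a four-dimensional invariant subspace with at most linear drift in time. We call an azimuthon *linearly stable* if, apart from this drift, every solution of Eq. (5) is bounded in the energy norm $\langle\mathbf w,\hat H\mathbf w\rangle^{1/2}$. Our main results are the following.

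**(A)** *Let $m=1$, so that $\varepsilon=N/8\pi$. There is $N_1>0$ such that, for $0<N<N_1$, the azimuthon is linearly stable for $p_c<p\le1$ and exponentially unstable for $0\le p<p_c$, where*

$$
p_c^2=\frac{\kappa N}{32\pi}+O(N^2),\qquad\kappa=\frac{13}{36}+\frac12\ln\frac43\approx0.505. \tag{6}
$$

*In the unstable interval, $\gamma^2=\kappa\varepsilon^3-\Omega^2+O(\varepsilon^4)$.*

**(B)** *For each $m\ge2$ there are $N_m,C_m>0$ such that $\gamma\ge C_mN$ for all $0<N<N_m$ and all $0\le p\le1$.*

To prove them, expand $K=K_0+\varepsilon K_1+\varepsilon^2K_2+\dots$, where $K_0=\hat H-2m-2$ and

$$
K_1=\begin{pmatrix}3-J\hat L/m-2g|u|^2&-gu^2\\-gu^{*2}&3+J\hat L/m-2g|u|^2\end{pmatrix}. \tag{7}
$$

The self-adjoint operator $\sigma_3K_0$ has eigenvalues $2k$, with $k$ an integer. The corresponding eigenspace consists of level $m+k$ in the upper component and level $m-k$ in the lower one. Denote its projection by $P_k$.

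The perturbation is analytic and relatively bounded. Hence, for fixed $k$ and small $\varepsilon$, the spectral projection $\Pi_k$ of $B$ for the disk $|\nu-2k|<1$ is analytic in $(\varepsilon,p)$, and $\Pi_k=P_k+O(\varepsilon)$ [11]. On its range, $B$ is represented by

$$
2k+\varepsilon\mathsf M_k(\varepsilon,p),\qquad\mathsf M_k(0,p)=P_k\sigma_3K_1P_k, \tag{8}
$$

with $\mathsf M_k$ analytic. This matrix can be taken real, because $B$ has real matrix elements between real radial functions times $e^{il\theta}$.

Consider first $m=1$, for which $g=8$. We split the phase space into the ranges of $\Pi_0,\Pi_{\pm1}$ and their common kernel.

If $\mathbf w$ lies in the common kernel, its part in levels $0,1,2$ is $O(\varepsilon)\|\mathbf w\|$. On higher levels $K_0\ge\hat H/2$, while $K-K_0$ is bounded by $O(\varepsilon)\hat H$ as a quadratic form. Thus $\langle\mathbf w,K\mathbf w\rangle\ge\frac13\langle\mathbf w,\hat H\mathbf w\rangle$ for small $\varepsilon$. The left side is conserved by Eq. (5), so these perturbations remain bounded.

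The range of $\Pi_0$ has dimension four. By symmetry, $B$ annihilates the vectors with $w=i\varphi$ and $w=\partial_\theta\varphi$. Differentiating Eq. (3) shows that $B$ maps the vectors with $w=\partial_p\varphi$ and $w=\varphi+2\varepsilon\partial_\varepsilon\varphi$ into the span of the first two. For $|p|<1$, the four vectors are independent at $\varepsilon=0$, and so also for small $\varepsilon$. Therefore $B^2\Pi_0=0$ on an open set of parameters. By analyticity this holds throughout the family, including $p=1$. This subspace contributes only the linear drift.

The symmetry $(U,V)\to(V^*,U^*)$ exchanges the ranges of $\Pi_1$ and $\Pi_{-1}$, so only $\Pi_1$ remains. Its range has dimension four and contains the two center-of-mass (Kohn) modes [12]. To write them down, let

$$
A_j^\pm=\tfrac12\left[-(\partial_x+ij\partial_y)\pm(x+ijy)\right],\qquad j=\pm1 .
$$

These operators satisfy

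$$
[\hat H,A_j^\pm]=\pm2A_j^\pm,\qquad[\hat L,A_j^\pm]=jA_j^\pm,\qquad A_j^+(|\varphi|^2\varphi)=2|\varphi|^2A_j^+\varphi+\varphi^2A_j^-\varphi^* ,
$$

and the last identity also holds with $A_j^+\leftrightarrow A_j^-$ and $\varphi\leftrightarrow\varphi^*$. Applying $A_j^+$ to Eq. (3) and $A_j^-$ to its conjugate gives

$$
\mathbf w_j=(A_j^+\varphi,\,A_j^-\varphi^*),\qquad B\mathbf w_j=(2-j\Omega)\mathbf w_j,\qquad\langle\mathbf w_j,\sigma_3\mathbf w_{j'}\rangle=\delta_{jj'}. \tag{9}
$$

The form $\langle\cdot,\sigma_3\cdot\rangle$ is definite on the span of these modes, and $B$ is symmetric with respect to it. The span therefore has an invariant complement. Consequently, a collision with a Kohn mode causes neither instability nor a Jordan block, and

$$
\det(z-\mathsf M_1)=(z^2-\omega^2)\left[(z-z_0)^2-D\right], \tag{10}
$$

where $z_0$ and $D$ are real analytic functions of $(\varepsilon,p)$. By reflection symmetry, they are even in $p$. We conclude that the azimuthon is linearly stable if $D>0$, and that $\gamma=\varepsilon\sqrt{-D}$ if $D<0$.

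To find $D$ at $\varepsilon=0$, use the three upper states and one lower state

$$
\frac{se^{2i\theta}}{\sqrt2}e^{-s/2},\quad(s-1)e^{-s/2},\quad\frac{se^{-2i\theta}}{\sqrt2}e^{-s/2};\qquad e^{-s/2}.
$$

All matrix elements follow from $\int_0^\infty s^ne^{-2s}ds=n!/2^{n+1}$:

$$
\mathsf M_1(0,p)=\begin{pmatrix}-2J&-\sqrt2ab&0&-\sqrt2a^2\\-\sqrt2ab&1&-\sqrt2ab&0\\0&-\sqrt2ab&2J&-\sqrt2b^2\\\sqrt2a^2&0&\sqrt2b^2&1\end{pmatrix}. \tag{11}
$$

Eliminating the second and fourth components leaves a diagonal matrix, and the characteristic polynomial is

$$
\left[(z+2J)(z-1)+2a^2J\right]\left[(z-2J)(z-1)-2b^2J\right]=(z^2-J^2)\left[(z-1)^2-J^2\right].
$$

Hence

$$
D(0,p)=J^2. \tag{12}
$$

This already proves stability at small $N$ for every fixed $p>0$.

At $p=0$ the discriminant vanishes, and the next order is needed. Here $u=\sqrt{2s}\cos\theta\,e^{-s/2}$. Let $G_\nu$ denote the inverse of $\hat H-\nu$ on the complement of its kernel, extended by zero on the kernel. Equation (3) gives

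$$
\varphi=u+8\varepsilon G_4u^3+O(\varepsilon^2),\qquad\mu=4-3\varepsilon-192\Gamma\varepsilon^2+O(\varepsilon^3),\qquad\Gamma=\langle u^3,G_4u^3\rangle .
$$

It follows that

$$
K_1=3-8u^2\mathsf C,\qquad K_2=192\Gamma-128\,u\,(G_4u^3)\,\mathsf C,\qquad\mathsf C=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
$$

In the eigenvalue problem $K\mathbf w=(2+\varepsilon z)\sigma_3\mathbf w$, we eliminate the complement of the range of $P_1$. For bounded $z$, the result is the $4\times4$ problem

$$
\left[F_0-(z-1)\sigma_3+\varepsilon F_1+O(\varepsilon^2)\right]P_1\mathbf w=0,
$$

$$
F_0=\sigma_3[\mathsf M_1(0,0)-1],\qquad F_1=P_1\left[K_2-K_1\,\mathrm{diag}(G_6,G_2)\,K_1\right]P_1 .
$$

In the basis of Eq. (11), the symmetric matrix $F_0$ has a one-dimensional kernel, spanned by $\mathbf v=(0,1,0,-1)$. The vector $\mathbf v'=(-2^{-1/2},1,-2^{-1/2},0)$ satisfies

$$
F_0\mathbf v'=\sigma_3\mathbf v,\qquad\langle\mathbf v,\sigma_3\mathbf v\rangle=0,\qquad\langle\mathbf v',\sigma_3\mathbf v\rangle=1 .
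$$

Eliminating the three directions orthogonal to $\mathbf v$, we obtain

$$
(z-1)^2=\varepsilon\langle\mathbf v,F_1\mathbf v\rangle+O\left(\varepsilon^2+|\varepsilon||z-1|+|z-1|^3\right).
$$

Comparison with Eq. (10) gives $D(\varepsilon,0)=\varepsilon\langle\mathbf v,F_1\mathbf v\rangle+O(\varepsilon^2)$.

As a pair of functions, $\mathbf v=(s-1,\,-1)e^{-s/2}$. Therefore

$$
\langle\mathbf v,F_1\mathbf v\rangle=384\Gamma-256\Theta-X_1-X_2, \tag{13}
$$

where

$$
\Theta=\langle u(s^2-3s+3)e^{-s},G_4u^3\rangle,\qquad X_1=64\langle h_1,G_6h_1\rangle,\qquad X_2=64\langle h_2,G_2h_2\rangle,
$$

$$
h_1=s(2s-3)(1+\cos2\theta)e^{-3s/2},\qquad h_2=s(s-3)(1+\cos2\theta)e^{-3s/2},
$$

and $u^3=2^{-1/2}s^{3/2}(3\cos\theta+\cos3\theta)e^{-3s/2}$.

We evaluate these quantities in the basis $s^{l/2}L_n^{(l)}(s)e^{-s/2}\cos l\theta$, where $L_n^{(l)}$ is a generalized Laguerre polynomial. The eigenvalue of $\hat H$ is $4n+2l+2$. The squared norm is $1$ for $l=0$ and $(n+l)!/(2\,n!)$ otherwise. Differentiate the identity

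$$
\frac{n!}{(n+l)!}\int_0^\infty s^lL_n^{(l)}(s)e^{-\beta s}ds=\frac{(\beta-1)^n}{\beta^{n+l+1}}
$$

at $\beta=2$. This shows that, for $j=0,1,2$, the expansion coefficients of $s^{l/2+j}e^{-3s/2}\cos l\theta$ equal $2^{-(n+l+1)}$ times

$$
1,\qquad\frac{l+1-n}{2},\qquad\frac{(l+1-n)^2+l+1-3n}{4},
$$

respectively. Put $\Lambda=\ln(4/3)$. The sums $\sum_{n\ge1}n^j4^{-n}$ for $j=-1,0,1,2,3$ equal $\Lambda,\frac13,\frac49,\frac{20}{27},\frac{44}{27}$. We then find

$$
\begin{aligned}
\Gamma&=\frac9{1024}\sum_{n\ge1}\frac{(n+1)(n-2)^2}{n4^n}+\frac1{4096}\sum_{n\ge0}\frac{(n+2)(n+3)}{4^n}=\frac{9\Lambda}{256}-\frac{35}{13824},\\
\Theta&=\frac3{1024}\sum_{n\ge1}\frac{(n+1)(2-n)(n^2-n+6)}{n4^n}=\frac{9\Lambda}{256}-\frac7{2304},\\
X_1&=\sum_{n\ge0,\,n\ne1}\frac{(n^2-2n-1)^2}{(n-1)4^n}+\frac18\sum_{n\ge1}\frac{n(n+1)(n+2)}{4^n}=\Lambda-\frac49,\\
X_2&=\frac14\sum_{n\ge1}\frac{(n^2+n-4)^2}{n4^n}+\frac1{32}\sum_{n\ge0}\frac{(n+2)(n+3)^2}{4^n}=4\Lambda+\frac{11}{18}.
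\end{aligned}
$$

Substitution in Eq. (13) gives $\langle\mathbf v,F_1\mathbf v\rangle=-\Lambda/2-13/36=-\kappa$. Since $D$ is analytic and even in $p$,

$$
D(\varepsilon,p)=\frac{4p^2}{(1+p^2)^2}-\kappa\varepsilon+O(\varepsilon^2+|\varepsilon|p^2). \tag{14}
$$

Choose a small fixed $p_0>0$. For $p_0\le p\le1$ and small $\varepsilon$, we have $D>0$. For $0\le p\le p_0$, $D$ increases strictly with $p^2$ and has exactly one zero, at $4p^2=\kappa\varepsilon+O(\varepsilon^2)$. The growth rate follows from $\gamma^2=-\varepsilon^2D$ and Eq. (4). This proves (A).

To leading order, then, the dipole becomes stable once its angular velocity exceeds the growth rate $\sqrt\kappa\,(N/8\pi)^{3/2}$ of the nonrotating state. Negative $\varepsilon$ describes repulsion. In that case Eq. (14) shows that the whole family, including $p=0$, is linearly stable at small norm.

We turn to (B). It suffices to show that $\mathsf M_2(0,p)$ has a nonreal eigenvalue for each $0\le p\le1$. Continuity of eigenvalues and compactness of this interval then give the uniform bound on $\gamma$.

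The operator $K_1$ preserves the class of vectors whose two components have harmonics $l\equiv m+2\pmod{2m}$. For $m\ge3$, exactly three states in the range of $P_2$ belong to this class. Two are upper states, $f_1e^{i(m+2)\theta}$ and $f_2e^{i(2-m)\theta}$, and one is a lower state, $f_3e^{i(2-m)\theta}$, where

$$
f_1=\frac{s^{m/2+1}e^{-s/2}}{\sqrt{(m+2)!}},\qquad f_2=-\frac{s^{m/2-1}[s^2-2ms+m(m-1)]e^{-s/2}}{\sqrt{2\,m!}},\qquad f_3=\frac{s^{m/2-1}e^{-s/2}}{\sqrt{(m-2)!}} .
$$

The overlaps $O_{ij}=I_m^{-1}\int_0^\infty|e_+|^2f_if_j\,ds$ are

$$
O_{11}=\frac{2m+1}{2(m+2)},\qquad O_{22}=\frac{3m-1}{4(2m-1)},\qquad O_{33}=\frac{2(m-1)}{2m-1},
$$

$$
T\equiv O_{13}=\sqrt{\frac{m(m-1)}{(m+1)(m+2)}},\qquad R\equiv O_{23}=\frac{\sqrt{m(m-1)/2}}{2m-1},\qquad S\equiv O_{12}=\frac{2m-1}{2m}RT .
$$

With $q=2ab$, the restriction of $\frac12\mathsf M_2(0,p)+J/m$ to these states is

$$
\begin{pmatrix}d_1&-qS&-a^2T\\-qS&d_2&-qR\\a^2T&qR&d_3\end{pmatrix},\qquad
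d_1=b^2-\frac{m-1}{m+2},\quad d_2=a^2+\frac{m-1}{2(2m-1)},\quad d_3=\frac{2m-3}{2m-1}-b^2 . \tag{15}
$$

Define

$$
h=\frac{d_3-d_1}2=h_0-b^2,\qquad h_0=\frac{4m^2-2m-5}{2(m+2)(2m-1)},\qquad\eta=a^2T-h,\qquad\delta=\eta(a^2T+h).
$$

In the variable $\zeta=z-(d_1+d_3)/2$, the characteristic polynomial of the matrix (15) is $\zeta^3-c_1\zeta^2+c_2\zeta-c_3$, with

$$
\begin{aligned}
c_1&=a^2+\frac{m^2-3m+5}{2(m+2)(2m-1)}>a^2,\\
c_2&=\delta+q^2(R^2-S^2),\\
c_3&=c_1\delta-q^2\left[(R-S)^2h-2RS\eta\right].
\end{aligned}
$$

For $m\ge3$ we have $h_0\ge\frac12\ge b^2$, and

$$
T^2-h_0^2=\frac{8m^3+52m^2-53m-25}{4(m+1)(m+2)^2(2m-1)^2}>0 .
$$

Put $\rho=1-T$. Then

$$
\eta=T-h_0+b^2\rho>b^2\rho,\qquad0\le h<a^2T,\qquad\delta\ge a^2T\eta>0 .
$$

Moreover, $\rho\ge(1-T^2)/2\ge1/m$, so $0<1-S/R=\rho+T/(2m)\le3\rho/2$. Using $R^2<1/8$ and $\rho T\le1/4$, we get

$$
q^2(R^2-S^2)\le\tfrac32a^2\eta,\qquad q^2(R-S)^2h\le\tfrac98a^4\rho T\eta\le\tfrac9{32}a^2c_1\eta .
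$$

Since $T^2\ge3/10$, these bounds imply

$$
9c_3-c_1c_2\ge a^2c_1\eta\left(8T-\tfrac32-\tfrac{81}{32}\right)>0. \tag{16}
$$

Thus $c_1,c_2,c_3$ are all positive, and every real root is positive. Three positive roots would satisfy $c_1c_2\ge9c_3$, by the inequality of arithmetic and geometric means. This contradicts Eq. (16), so two roots are nonreal.

For $m=2$, the class also contains the upper state $f_1e^{-4i\theta}$, which we list third. The corresponding block of $\frac12\mathsf M_2(0,p)$ is

$$
\begin{pmatrix}\frac14-J&-qS&0&-a^2T\\-qS&\frac23&-qS&-qR\\0&-qS&\frac14+J&-b^2T\\a^2T&qR&b^2T&-\frac16\end{pmatrix},\qquad T=\frac1{\sqrt6},\quad S=\frac T4,\quad R=\frac13 .
$$

Using $q^2=1-J^2$, we find that its eigenvalues are $(\xi+3)/12$, where

$$
\xi^4-145J^2\xi^2-3(41+95J^2)\xi+252J^2(13+7J^2)=0. \tag{17}
$$

For $J=0$, this is $\xi(\xi^3-123)=0$, which has nonreal roots. For $0<J\le1$, Descartes' rule allows at most two positive roots, and there are no other real roots. Indeed, for $-1\le\xi\le0$, the constant term exceeds $145J^2$ and the polynomial is positive. For $\xi\le-1$, the first two terms together are at least $-(145/2)^2J^4>-5257J^4$, while the last two are at least $(408+5040)J^4$. Equation (17) therefore always has nonreal roots, and (B) is proved.

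The dipole instability in (A) is carried by levels $0$ and $2$, so it breaks the parity $\psi(-\mathbf r)=-\psi(\mathbf r)$. When this parity is preserved, a nonlinear result holds well beyond weak interaction. Let $N_T\approx11.7$ be the norm of the Townes soliton.

**(C)** *Let $0<N<2N_T$. For all sufficiently small $|\Omega|$, the functional $E-\Omega M_z$ attains its minimum among odd functions of norm $N$. The minimizers have nonaxisymmetric density and rotate rigidly with angular velocity $\Omega$. The set of minimizers is orbitally stable in the energy norm against odd perturbations.*

The proof starts from the sharp inequality $\int f^4\le(2/N_T)\int f^2\int|\nabla f|^2$ [13]. For real odd $f$, apply it to the positive part of $f$, which carries half of each integral. The constant improves to $1/N_T$. The same constant holds for odd $\psi=f+ih$, by the inequality $(\int|\psi|^4)^{1/2}\le(\int f^4)^{1/2}+(\int h^4)^{1/2}$ and the Cauchy-Schwarz inequality. Hence

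$$
E-\Omega M_z\ge\left(1-\frac N{2N_T}\right)\int|\nabla\psi|^2+\int r^2|\psi|^2-|\Omega|\left(\int|\nabla\psi|^2\int r^2|\psi|^2\right)^{1/2}.
$$

The right side controls the energy norm when $\Omega^2<4(1-N/2N_T)$. In particular, odd solutions with $N<2N_T$ exist for all time.

The energy space embeds compactly in $L^2\cap L^4$, and the quadratic form of $\hat H-\Omega\hat L$ is equivalent to the squared energy norm. Every minimizing sequence therefore has a subsequence converging in that norm to a minimizer. After normalization, a minimizer solves Eq. (3), so it rotates rigidly. Conservation of $N$, $E$, $M_z$ and parity then gives orbital stability, by the argument of Cazenave and Lions [14].

It remains to exclude an axisymmetric density. At $\Omega=0$, let $\psi=f+ih$ be a minimizer with $f,h\ne0$, and rescale $f,h$ to functions $\tilde f,\tilde h$ of norm $N$. Then $|\psi|^2=\tau\tilde f^2+(1-\tau)\tilde h^2$ for some $0<\tau<1$. Strict convexity of the square gives

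$$
E[\psi]\ge\tau E[\tilde f]+(1-\tau)E[\tilde h],
$$

with equality only if $\tilde f^2=\tilde h^2$. Minimality forces equality. The density is thus the square of a continuous real odd function, as it also is when $f$ or $h$ vanishes. Such a function has a zero on every circle about the origin, so its square cannot be radial and nonzero. As $\Omega\to0$, minimizers converge along subsequences to minimizers at $\Omega=0$. Their density is therefore nonaxisymmetric for small $|\Omega|$, which proves (C).

In conclusion, we have constructed exact nodeless azimuthons in the trapped attractive 2D BEC and classified their linear stability at small $N$. Rotating dipoles are stable for $p>p_c\simeq0.0709\sqrt N$, or equivalently $p_c\simeq0.205\sqrt{4-\mu}$, and unstable below this value. The stability domain thus reaches arbitrarily close to the nonrotating dipole, instead of ending at $p\approx0.7$. All states with $m\ge2$ are unstable. Odd rotating states exist, and are nonlinearly stable within their parity class, for every $N<2N_T$. We have not estimated the norms $N_m$, and we have not determined stability against parity-breaking perturbations at larger norm.

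---

[1] H. Saito and M. Ueda, Phys. Rev. Lett. **89**, 190402 (2002).

[2] D. Mihalache, D. Mazilu, B. A. Malomed, and F. Lederer, Phys. Rev. A **73**, 043615 (2006).

[3] T. Kapitula, P. G. Kevrekidis, and R. Carretero-González, Physica D **233**, 112 (2007).

[4] C. García-Azpeitia and D. E. Pelinovsky, Milan J. Math. **85**, 331 (2017).

[5] P. Germain, Z. Hani, and L. Thomann, J. Math. Pures Appl. **105**, 131 (2016).

[6] P. Gérard, P. Germain, and L. Thomann, Arch. Ration. Mech. Anal. **231**, 1073 (2019).

[7] A. S. Desyatnikov, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. Lett. **95**, 203904 (2005).

[8] V. M. Lashkin, Phys. Rev. A **77**, 025602 (2008); arXiv:0710.2745.

[9] Y. Zhang, S. Skupin, F. Maucher, A. Galestian Pour, K. Lu, and W. Królikowski, Opt. Express **18**, 27846 (2010).

[10] M. Suchorowski, D. S. Petrov, M. Tomza, and A. G. Volosniev, arXiv:2612.15251 (2026).

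[11] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, Berlin, 1976), Chaps. IV and VII.

[12] W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

[13] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).

[14] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
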